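\documentclass[10pt]{article}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rf}[1]{(\ref{eq:#1})}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\begin{document}
\title{The Rigidity of Nash Deformations and\\ the Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maia's equations for a space-time deformed inside a five-dimensional space, with no cosmological constant, are studied without any symmetry assumption. Suppose that along the whole deformation the matter keeps uniformly positive pressures, whose sum stays uniformly below one third of the energy density. We show that the extrinsic curvature is then a constant multiple of the metric, and that the constant $1/3$ is optimal. The same conclusion holds for every gas when the extrinsic curvature is isotropic, and it holds locally for ordinary sources which do not depend on the extra coordinate. In each case the deformation tensor is exactly a cosmological term, with $\Lambda\geq0$ a constant of integration. This determines the bending function of the embedded universe, and it derives the umbilical condition from which the final de Sitter phase was previously obtained by assumption.
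\end{abstract}

\section{The Bending Function Problem}

A small positive cosmological constant $\Lambda$ accounts for the acceleration of the universe, but Einstein's equations explain neither its presence nor its sign \cite{Weinberg}. Maia \cite{Maia} proposed to replace it by the extrinsic curvature of the space-time. A space-time $(S,g)$ is deformed along a space-like extra coordinate $y$ by the Nash flow
\be
k_{\mu\nu}=-\frac12\frac{\partial g_{\mu\nu}}{\partial y}. \label{eq:flow}
\ee
The deformed space-times $(S,g_y)$, which we call leaves, fill a space whose metric $g_y+dy^2$ obeys
\be
{}^5G_{AB}=T_{AB}. \label{eq:bulk}
\ee
The gravitational equations of each leaf are
\begin{eqnarray}
&&G_{\mu\nu}+Q_{\mu\nu}=T_{\mu\nu}, \label{eq:E}\\
&&k^{\rho}_{\mu;\rho}-h_{,\mu}=0, \label{eq:C}
\end{eqnarray}
where $h=k^\mu_\mu$, $K^2=k^{\mu\nu}k_{\mu\nu}$, and the deformation tensor is
\[
Q_{\mu\nu}=k_\mu^\rho k_{\rho\nu}-hk_{\mu\nu}-\frac12(K^2-h^2)g_{\mu\nu}.
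\]
We absorb the gravitational constants into $T$, use the signature $(-+++)$, and give de Sitter space positive curvature. This accounts for the signs which differ from \cite{Maia}.

In a Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe with scale factor $a$, the tensor $Q_{\mu\nu}$ adds $b^2/a^4$ to the squared Hubble rate, where $b(t)=k_{11}$ is the bending function. The conclusion of \cite{Maia} is that this term drives the acceleration, which ends in a de Sitter phase. Two points are left open there. The function $b(t)$ is arbitrary, so that it can equally produce a deceleration. The de Sitter phase is obtained by assuming the umbilical condition $k_{\mu\nu}=\alpha g_{\mu\nu}$.

The first point has been treated by adding structure. The bending function was matched to a phenomenological fluid in \cite{GDE}, and subjected to an additional spin-2 field equation in \cite{Deformable,DESI}. In the most recent work \cite{Capistrano} that equation receives an unspecified source, so that $b$ is again a free function, fitted to the data. As for the second point, it is known that an umbilical embedding produces a cosmological term \cite{MLW,Topological}. We know of no result which derives the umbilical condition.

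Here we derive it, for space-times with no symmetry and with no new field equation. We use the fact, stated in \cite{Maia,Deformable}, that \rf{E} and \rf{C} are to hold for every value of $y$, and we ask that the matter on the deformed leaves remain ordinary matter. Under each of the conditions made precise below, we find that
\be
k_{\mu\nu}=\alpha g_{\mu\nu},\qquad Q_{\mu\nu}=\Lambda g_{\mu\nu},\qquad \Lambda=3\alpha^2=\mbox{constant}. \label{eq:main}
\ee
\emph{Thus every non-trivial deformation of this kind acts exactly as a positive cosmological constant.}

\section{The Nash Flow and its Focal Points}

All fields are smooth and $S$ is connected. Regard the extrinsic curvature of the leaf $y$ as an endomorphism $k_y$, write $k=k_0$, and put
\[
E=\partial_yk_y-k_y^2 .
\]
For any metric $g_y+dy^2$, the Gauss, Codazzi and Riccati equations give ${}^5R_{yy}=\tr E$ and
\begin{eqnarray}
{}^5G_{\mu\nu}&=&G_{\mu\nu}+Q_{\mu\nu}+E_{\mu\nu}-(\tr E)g_{\mu\nu},\nonumber\\
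{}^5G_{\mu y}&=&h_{,\mu}-k^\rho_{\mu;\rho}, \label{eq:GC}\\
{}^5G_{yy}&=&\frac12(h^2-K^2-R).\nonumber
\end{eqnarray}
In a vacuum embedding space $E$ is the Weyl term of brane-world gravity \cite{SMS}.

By a \emph{Nash deformation} we mean a solution of \rf{flow}--\rf{C} for $y$ near $0$. Comparing \rf{E} with \rf{GC} gives $E_{\mu\nu}=(\tr E)g_{\mu\nu}$, and hence $E=0$. Integrating, we recover the deformed metric of \cite{Maia}:
\be
g_y=g(F\cdot,F\cdot),\qquad k_y=kF^{-1},\qquad F=1-yk. \label{eq:F}
\ee

Fix $x\in S$, and let $I_x$ be the largest interval around $0$ on which $\det F\neq0$. Its finite ends are the focal points of the orbit of $x$. Since $g_y$ is a polynomial in $y$, all curvature components at $x$ are rational functions of $y$. Therefore \rf{F} continues the deformation, its source and the equations \rf{bulk}--\rf{C} to the whole of $I_x$.

The map $F$ is an isometry from $(T_xS,g_y)$ to $(T_xS,g)$. It is the parallel transport along the orbit, and it commutes with $k_y$. We use it to regard the source of the leaf $y$ as a $g$-self-adjoint endomorphism $T_y$ of $T_xS$, with trace $\tau(y)$.

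The normal component of the source is not free. Whenever $\tr E=0$, the first and last lines of \rf{GC} give $T_{yy}=\tau/2$, a relation familiar from brane cosmology \cite{Kanti}.\footnote{The further condition $T_{yy}=0$, written in \cite{Deformable,DESI,Capistrano}, is therefore compatible with \rf{bulk} and \rf{E} only for traceless matter. It does not appear in \cite{Maia}, and we do not impose it.} Since $T_{\mu y}=0$ and $\partial_y\log\sqrt{-\det g_y}=-h$, the normal component of the five-dimensional Bianchi identity is $\partial_yT_{yy}-hT_{yy}+k^{\mu\nu}T_{\mu\nu}=0$. That is,
\be
\partial_y\tau=h\tau-2\tr(k_yT_y). \label{eq:B}
\ee

We shall compare the poles of the two sides of \rf{B}. The idea of reading information from the poles of a family of parallel hypersurfaces goes back to Cartan's isoparametric theory \cite{Cartan}. A related strategy, for metrics exponential in $y$, appears in \cite{AN}.

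It is always enough to prove that $k$ is a multiple $\alpha(x)$ of the identity at each point. Then \rf{C} reads $3\alpha_{,\mu}=0$, and \rf{main} follows from the definition of $Q_{\mu\nu}$.

\section{The Pinching Condition}

A time-like vector $u$ at $x$, Lie transported along the orbit, is represented in $(T_xS,g)$ by $Fu$. We call $u$ an \emph{admissible observer} if $Fu$ is time-like throughout $I_x$ and its normalization $U_y$ stays bounded, so that its speed does not approach that of light. Every time-like eigenvector of $k$ is admissible. We do not assume that $k$ has one, or that it is diagonalizable.

Let $\rho$, $J$ and $p_1,p_2,p_3$ be the energy density, the energy flux and the principal pressures of $T_y$, as measured by $U_y$. We say that the matter is \emph{pinched} at $x$ if there are an admissible observer and a number $c>0$ such that, throughout $I_x$,
\be
\rho>0,\qquad |J|\leq\rho,\qquad p_i\geq c\rho,\qquad p_1+p_2+p_3\leq\Big(\frac13-c\Big)\rho. \label{eq:pinch}
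\ee
The number $c$ may depend on $x$ and be arbitrarily small. For a gas, \rf{pinch} says that there is some velocity dispersion in every direction, and that the energy-weighted mean of $v^2$ stays below $1/3$. It involves no equation of state and no law relating the matter of different leaves.

Suppose that the matter is pinched at $x$, and that $k$ is not a multiple of the identity there. Note that $k$ has a real eigenvalue. Otherwise a real polynomial in $k$ would give a self-adjoint $M$ with $M^2=-1$, and $g(M\cdot,M\cdot)=-g$ is impossible in the signature $(-+++)$. We choose an end of $I_x$ as follows.

\begin{itemize}
\item If $k$ has a non-zero real eigenvalue, then $I_x$ has a finite end $1/\lambda$, where $\lambda$ is such an eigenvalue. We put $z=y-1/\lambda$ and let $z\to0$ within $I_x$.
\item Otherwise $I_x$ is the whole line and $\lambda=0$ is an eigenvalue. We put $z=y$ and let $z\to+\infty$.
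\end{itemize}
In the first case $F$, and in the second $F/y$, tends to a non-zero multiple of $k-\lambda$. Let $L=\ker(k-\lambda)$, a proper non-zero subspace.

If $u\in L$, then $U_y=u$, and $L^\perp$ is space-like and orthogonal to $U_*=u$. If $u\notin L$, the boundedness of $U_y$ forces $(k-\lambda)u$ to be time-like, and $U_y$ tends to a multiple $U_*$ of it. By self-adjointness $L$ is then orthogonal to $U_*$, and so it is space-like. In both cases $T_xS=L\oplus L^\perp$, the map $k-\lambda$ is invertible on $L^\perp$, and one of the two summands lies in the rest space of $U_*$.

From \rf{F} we now obtain
\[
zk_y\longrightarrow -P,
\]
where $P$ is the orthogonal projection onto $L$ at a finite end, and onto $L^\perp$ at the infinite end. By \rf{pinch} and the boundedness of $U_y$, the endomorphisms $T_y/\rho$ are bounded. Along a sequence they converge to some $T_*$. As measured by $U_*$, this limit has unit density and pressures at least $c$, with sum $s<1/3$. Its trace is $\tau_*=-(1-s)$.

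The function $\tau$ is rational, and it is negative on $I_x$. Hence $z\,\partial_y\tau/\tau$ tends to an integer $j$. Multiplying \rf{B} by $z/\tau$ and taking the limit, we find
\[
j=-\mathop{\rm rank}P+\frac{2\tr(PT_*)}{\tau_*}.
\]
Thus $2\tr(PT_*)/\tau_*$ is an integer. The same is true with $1-P$ in place of $P$, because the two numbers add up to $2$. Let $P'$ be the one of these two projections whose range is orthogonal to $U_*$. Then
\[
0<2c\leq2\tr(P'T_*)\leq2s<1-s=|\tau_*|.
\]
This places an integer strictly between $0$ and $1$, which is impossible. We have proved:

\medskip\noindent
{\bf Theorem 1.} \emph{If the matter of a Nash deformation is pinched at every point, then \rf{main} holds.}
\medskip

Neither pressure bound can be relaxed. In the two examples which show this, $g_y$ has the form \rf{F}, and we use that for diagonal $k_y$ each eigenvalue of $Q$ is the second elementary symmetric function of the other three eigenvalues of $k_y$.

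For the upper bound, fix $\delta,\epsilon>0$, put $f=1-\epsilon y$ and $f_3=1-2\epsilon y$, and consider
\[
g_y=f^2\left[-e^{2\delta\xi^2}(dt+2\xi\,dx_1)^2+e^{(1-\delta)\xi^2}dx_1^2+e^{-(1+\delta)\xi^2}dx_2^2\right]+f_3^2\,d\xi^2 .
\]
The metric in brackets has constant determinant, so that $\partial_\xi$ is geodesic and divergence free. The eigenvalues of $k_y$ are constant on each leaf, and \rf{C} follows.

In the evident orthonormal frame the structure functions depend only on $\xi$, apart from a common factor $1/f_3$. Hence the Einstein tensor of $g_y$ is $f_3^{-2}$ times that of $g_0$. Without the exponential factors, the latter would be $\diag(3,1,-1,1)$. At $\xi=0$ these factors contribute only through $-\frac12\partial_\xi^2g_{\mu\nu}$, which adds $\diag(2\delta,\delta-1,\delta+1,0)$. Moreover, on $I_x=(-\infty,1/(2\epsilon))$ the eigenvalues of $k_y$ lie between $0$ and $2\epsilon/f_3$. Therefore, uniformly on $I_x$,
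\[
f_3^2\,T_{\mu\nu}=\diag(3+2\delta,\ \delta,\ \delta,\ 1)+O(|\xi|)+O(\epsilon^2).
\]
The ratio $(1+2\delta)/(3+2\delta)$ tends to $1/3$ as $\delta\to0$. Choosing first $\delta$, and then $\epsilon$ and the range of $\xi$, small enough, we satisfy \rf{pinch} with $1/3$ replaced by any prescribed larger number. Yet $Q^\mu_\nu=\epsilon^2\diag(5,5,5,3)$ on $S$. \emph{The constant $1/3$ is optimal.}

For the lower bound we adapt the dust metrics of Stephani and Barnes \cite{Stephani}. For $t>0$ and $y<1$, put $f=1-y$, $\psi=e^t-e^{-2t}$, $W=1+f\psi$ and
\[
g_y=f^2\left[-dt^2+e^{2t}(dx_1^2+dx_2^2)\right]+W^2dx_3^2 .
\]
Then $k_y=\diag(1/f,1/f,1/f,\psi/W)$ satisfies \rf{C}. Using $\ddot\psi+\dot\psi=2\psi$, we find that every leaf carries dust of density $6e^{-2t}/(fW)$, although $Q_{\mu\nu}$ is not proportional to $g_{\mu\nu}$. Thus $c=0$ cannot be allowed.

\section{Isotropic Deformations}

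Both examples bend one spatial direction differently from the others. Call $k$ \emph{isotropic} if at each point it is a multiple of the identity on the rest space of some unit time-like vector $n$. This is the form used in cosmology, but it imposes no symmetry on the metric, and $n$ need not be the velocity of the matter.

In this case \rf{pinch} can be replaced by the conditions obeyed by every gas of massive or massless particles, including dust and radiation. They are that $T_{\mu\nu}$ be non-zero and positive semi-definite, with $\tau\leq0$. For any observer they imply
\be
\rho>0,\qquad p_i\geq0,\qquad p_1+p_2+p_3\leq\rho. \label{eq:gas}
\ee

Assume these conditions throughout each $I_x$. Let $\beta_0$ and $\beta$ be the eigenvalues of $k$ on $n$ and on $n^\perp$. Suppose that $\beta\neq\beta_0$ at a point, and hence near it. Put
\[
f=1-y\beta,\qquad f_0=1-y\beta_0,\qquad X=f_0/f,
\]
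so that $k_y$ has the eigenvalues $\mu=\beta/f$ and $\mu_0=\beta_0/f_0$. Let $\theta$ and $A$ be the expansion and the acceleration of $n$ in $(S,g)$, and let $D$ denote the differential restricted to $n^\perp$.

Equation \rf{C} is the conservation law of a perfect fluid with density $3\mu$ and pressure $-(2\mu+\mu_0)$. On the leaf $y$ its acceleration one-form is $A+D\log f_0$. Its Euler equation, multiplied by $ff_0$, is
\[
(\beta-\beta_0)A-D\beta_0=2X\,D\beta .
\]
Since $X$ varies with $y$, both sides vanish. Together with the energy equation, this gives
\[
D\beta=0,\qquad D\beta_0=(\beta-\beta_0)A,\qquad 3n(\beta)=(\beta_0-\beta)\theta .
\]
Complete $n$ to a $g$-orthonormal frame $n,e_1,e_2,e_3$. Then $V_0=n/f_0$ and $V_i=e_i/f$ are orthonormal for $g_y$, and
\begin{eqnarray*}
f[V_i,V_j]&=&c^l_{ij}V_l+Xc^0_{ij}V_0,\\
f[V_0,V_i]&=&X^{-1}\left(A_iV_0+s_i^jV_j\right)-\frac{\theta}{3}V_i ,
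\end{eqnarray*}
where $c^l_{ij}$, $c^0_{ij}$ and the trace-free matrix $s^j_i$ do not depend on $y$. We draw two consequences.

First, the connection coefficients are $f^{-1}$ times Laurent polynomials in $X$ of degree at most one. We have
\[
d\log f=-\frac yf\,d\beta,\qquad dX=-\frac yf(d\beta_0-X\,d\beta),\qquad \frac yf=\frac{X-1}{\beta-\beta_0},
\]
and $D\beta=0$. The frame derivatives of the connection coefficients are therefore $f^{-2}$ times Laurent polynomials of degree at most one. Also, $f^2Q$ contains only the powers $X^0$ and $X^{-1}$. It follows that $f^2T_y$ is a Laurent polynomial of degree at most two, whose $X^2$ term comes from $c^0_{ij}$ alone. Rotate the frame at the point so that the only independent component of $c^0_{ij}$ is $c^0_{12}=\nu$. The $X^2$ term is then the Einstein tensor of the Heisenberg group times a line, namely
\be
\frac{\nu^2}{4}\diag(3,1,1,-1)\,X^2 . \label{eq:twist}
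\ee

Second, $G(V_0,V_0)$ is the sum of the sectional curvatures of the planes $V_i\wedge V_j$. After multiplication by $f^2$, it has three kinds of terms.
\begin{itemize}
\item Terms built from $c^l_{ij}$ and its spatial derivatives, which do not depend on $y$.
\item The term $\frac12[(\tr\Theta)^2-\tr\Theta^2]$, where $\Theta_{ij}=f\,g_y(\nabla_{V_i}V_0,V_j)$. The trace part, the symmetric trace-free part and the skew part of $\Theta$ are proportional to $1$, $X^{-1}$ and $X$, and they produce no cross terms.
\item Products of $Xc^0_{ij}$ with $f\,g_y(\nabla_{V_0}V_j,V_i)$, which is a combination of $X$ and $X^{-1}$.
\end{itemize}
Since $f^2Q(V_0,V_0)=-3\beta^2$, the density measured by $V_0$ has the form
\[
f^2\rho=r_-X^{-2}+r_0+r_+X^2,\qquad r_+=\frac34\nu^2 .
\]

Now $\partial_yX=(\mu-\mu_0)X$, and \rf{B} becomes $\frac{d}{dX}(Xf^2\tau)=-2f^2\rho$. Integrating, with a constant $r$, we obtain
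\[
f^2(p_1+p_2+p_3)=3r_-X^{-2}+rX^{-1}-r_0+\frac13r_+X^2 .
\]
Because $\beta\neq\beta_0$, the interval $I_x$ has a finite end, at which $X$ tends to $\infty$ or to $0$.

If $X\to\infty$, then \rf{twist} and $p_i\geq0$ give $r_+=0$. The inequalities $0\leq\sum p_i\leq\rho$ then give successively $r_0=0$, $r=0$ and $r_-=0$.

If $X\to0$, the same inequalities give successively $r_-=0$, $r=0$ and $r_0=0$. The spatial block of $f^2T_y$ is then positive semi-definite with trace $O(X^2)$, so that it is itself $O(X^2)$. Being a Laurent polynomial of degree at most two, it equals the spatial block of \rf{twist}. This forces $r_+=0$.

In both cases $\rho=0$, contrary to \rf{gas}. Hence:

\medskip\noindent
{\bf Theorem 2.} \emph{Let a Nash deformation have isotropic $k$. If $T_{\mu\nu}$ is non-zero and positive semi-definite, with non-positive trace, throughout each $I_x$, then \rf{main} holds.}

\section{Deformations with a Fixed Source}

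The previous results follow the orbits up to their ends. There is also a local result, for the case in which the deformation leaves the source unchanged: $\partial_yT_{\mu\nu}=0$ for small $y$, with both indices down.

Write $T=T_0$. Then $\partial_y\tau=2\tr(k_yT_y)$, and \rf{B} becomes $2\partial_y\tau=h\tau$. Since $h=-\partial_y\log\det F$, we obtain the identities of rational functions
\[
\tau(y)^2\det F=\tau(0)^2,\qquad \tau(y)=\tr(F^{-2}T)=\frac{d}{dy}\tr(yF^{-1}T).
\]
Suppose that $\tau(0)\neq0$. By the first identity, a non-zero complex eigenvalue of $k$ with multiplicity $m$ gives $\tau$ a pole of order $m/2$. By the second, $\tau$ is the derivative of a rational function, and so it has no simple pole. Therefore $m=4$.

It follows that $k=\alpha+N$, with $\alpha$ real, possibly zero, and $N$ nilpotent, and that $\tau=\tau(0)(1-\alpha y)^{-2}$. Expanding $F^{-2}$ in powers of $yN/(1-\alpha y)$ gives $\tr(N^jT)=0$ for all $j\geq1$. If $N\neq0$, its last non-zero power is self-adjoint with square zero. Its range is then totally null, so that it equals $\pm l^\mu l_\nu$ for a null vector $l\neq0$, and $T_{\mu\nu}l^\mu l^\nu=0$. Consequently:

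\medskip\noindent
{\bf Theorem 3.} \emph{Let a Nash deformation have $\partial_yT_{\mu\nu}=0$ near $S$. If on $S$ we have $\tau\neq0$, and $T_{\mu\nu}l^\mu l^\nu>0$ for all null $l\neq0$, then \rf{main} holds.}
\medskip

For a perfect fluid the argument has a stable form, which also allows the term $E$ absent from \rf{E}. Assume only \rf{bulk} and ${}^5R_{yA}=0$. Then \rf{C} and \rf{B} still hold, and $E$ is trace free. Let $B=k_y-h/4$ be the trace-free extrinsic curvature, and let $T'$ and $T''$ denote $\partial_yT_{\mu\nu}$ and $\partial_y^2T_{\mu\nu}$ with one index raised. In mixed components $\partial_yT=2k_yT+T'$, so that \rf{B} reads
\be
4\tr(BT)=-\tr T'. \label{eq:first}
\ee
Differentiating, with $\partial_yB=\frac12hB+B^2-\frac14\tr B^2+E$, and using \rf{first} again, we get
\[
12\tr(B^2T)-\tau\tr B^2+4\tr(ET)=\frac h2\tr T'-6\tr(BT')-\tr T'' .
\]

Let the source on $S$ be a perfect fluid with velocity $u$, density $\rho>0$ and pressure $0\leq p\leq\rho$. Put $v=B_{\mu\nu}u^\mu u^\nu$ and $Bu=-vu+q$, and let $\sigma$ be the trace-free spatial part of $B$. The left hand side above is then
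\[
(\rho+9p)|\sigma|^2+(10\rho-6p)|q|^2-\frac{32}{3}\rho v^2+4(\rho+p)E_{\mu\nu}u^\mu u^\nu .
\]
Denote by $\|\cdot\|$ the Euclidean norm of the components in a rest frame, and put $\delta_1=\|T'\|/\rho$ and $\delta_2=\|T''\|/\rho$. We have $\|B\|^2=|\sigma|^2+2|q|^2+\frac43v^2$, and \rf{first} gives $|v|\leq\delta_1/2$. If $E_{\mu\nu}u^\mu u^\nu\geq0$, it follows that
\[
\|B\|^2\leq3\delta_1^2+|h|\delta_1+6\delta_1\|B\|+2\delta_2 .
\]
Since $6\delta_1\|B\|\leq\frac12\|B\|^2+18\delta_1^2$, we conclude:

\medskip\noindent
{\bf Theorem 4.} \emph{Let \rf{bulk} hold with ${}^5R_{yA}=0$. Let the source on $S$ be a perfect fluid with $\rho>0$, $0\leq p\leq\rho$ and $E_{\mu\nu}u^\mu u^\nu\geq0$. Then on $S$}
\[
\|B\|^2\leq42\,\delta_1^2+2|h|\,\delta_1+4\,\delta_2 .
\]
\emph{In particular, \rf{main} holds if the first two $y$-derivatives of $T_{\mu\nu}$ vanish on $S$.}

\section{Embedded Universes}

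Under the hypotheses of Theorem 1, 2 or 3, equation \rf{E} becomes
\be
G_{\mu\nu}+3\alpha^2g_{\mu\nu}=T_{\mu\nu}. \label{eq:GR}
\ee
Conversely, every solution of \rf{GR} has the Nash deformation $g_y=(1-\alpha y)^2g$, which is the canonical metric of \cite{MLW}. Its source $T_{\mu\nu}$ does not depend on $y$, and $T_y=(1-\alpha y)^{-2}T_0$. The inequalities imposed on the matter therefore hold on every leaf as soon as they hold on $S$. For these sources \emph{the theory is equivalent to general relativity with a constant of integration $\Lambda\geq0$}. Unimodular gravity also makes $\Lambda$ a constant of integration, but it leaves the sign free \cite{Weinberg}.

In the FLRW universe $k$ is isotropic, with $\beta=b/a^2$. For any gas, Theorem 2 gives
\[
b(t)=\alpha\,a(t)^2,\qquad \frac{\ddot a}{a}=\alpha^2-\frac{\rho+3p}{6}.
\]
The expansion accelerates as soon as $\rho+3p$ falls below $6\alpha^2$.

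One can see directly what happens for any other bending function. Equation \rf{C} reads $d(a\beta)/dt=\dot a\beta_0$. The leaf $y$ has scale factor $af$ and lapse $f_0$, and its Friedmann equations give
\[
\rho_y=\frac{\rho}{f^2},\qquad \rho_y+3p_y=\frac{\rho+3p}{ff_0}.
\]
If $\beta\neq\beta_0$, dust on $S$ acquires a negative pressure on leaves arbitrarily close to $S$. This applies to all the backgrounds of \cite{Deformable,DESI,Capistrano} whose effective equation of state differs from that of $\Lambda$. Such models must either accept this matter on the neighbouring leaves or give up \rf{E} there.

The late-time behaviour for $\alpha\neq0$ now follows from known theorems on \rf{GR}.
\begin{itemize}
\item Take an initially expanding Bianchi universe, not of type IX, whose matter obeys the dominant and strong energy conditions. Its Hubble rate tends to $\sqrt{\Lambda/3}=|\alpha|$, while its shear and density decay exponentially \cite{Wald}.
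\item Take a fluid with $p=w\rho$ and $0\leq w<1/3$. Initial data on the three-torus which are close enough to expanding flat FLRW data, in a high Sobolev norm, have a future causally geodesically complete development in which $e^{-2|\alpha|t}g_{ij}$ converges \cite{Speck}. No symmetry is required.
\end{itemize}

\vspace{1cm}

In summary, the umbilical condition, previously adopted to describe the end of the deformation, follows at all times from the five-dimensional Bianchi identity and from conditions on the matter along the Nash flow. It needs neither symmetry nor a separate equation for the extrinsic curvature, and in the general case the pressure bound is sharp. The embedding then accounts for the form, the constancy and the sign of the cosmological term. It does not fix its magnitude: $\Lambda=3/\ell^2$, where the distance $\ell=1/|\alpha|$ from the space-time to its focal point remains a free constant.

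\begin{thebibliography}{99}
\bibitem{Weinberg} S. Weinberg, Rev. Mod. Phys. {\bf 61}, 1 (1989).
\bibitem{Maia} M. D. Maia, \emph{The Poincar\'e conjecture and the cosmological constant}, arXiv:1107.2910.
\bibitem{GDE} M. D. Maia, E. M. Monte, J. M. F. Maia and J. S. Alcaniz, Class. Quantum Grav. {\bf 22}, 1623 (2005).
\bibitem{Deformable} M. D. Maia, A. J. S. Capistrano, J. S. Alcaniz and E. M. Monte, \emph{The deformable universe}, arXiv:1101.3951.
\bibitem{DESI} A. J. S. Capistrano, E. Silva, R. C. Nunes and O. Luongo, \emph{Probing dynamical embeddings in a five-dimensional spacetime in light of DESI BAO}, arXiv:2601.09429.
\bibitem{Capistrano} A. J. S. Capistrano, E. Silva, R. C. Nunes, O. Luongo and S. Kumar, \emph{Extrinsic curvature as a source of time-dependent effective dark energy}, arXiv:2611.39841.
\bibitem{MLW} B. Mashhoon, H. Liu and P. S. Wesson, Phys. Lett. B {\bf 331}, 305 (1994).
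\bibitem{Topological} M. D. Maia, \emph{On the topological nature of the cosmological constant}, arXiv:1211.6883.
\bibitem{SMS} T. Shiromizu, K. Maeda and M. Sasaki, Phys. Rev. D {\bf 62}, 024012 (2000).
\bibitem{Kanti} P. Kanti, I. I. Kogan, K. A. Olive and M. Pospelov, Phys. Lett. B {\bf 468}, 31 (1999).
\bibitem{Cartan} \'E. Cartan, Ann. Mat. Pura Appl. {\bf 17}, 177 (1938).
\bibitem{AN} D. Alekseevsky and Y. Nikolayevsky, \emph{Einstein extensions of Riemannian manifolds}, arXiv:1810.08904.
\bibitem{Stephani} H. Stephani, Class. Quantum Grav. {\bf 4}, 125 (1987); A. Barnes, Class. Quantum Grav. {\bf 16}, 919 (1999).
\bibitem{Wald} R. M. Wald, Phys. Rev. D {\bf 28}, 2118 (1983).
\bibitem{Speck} J. Speck, Selecta Math. {\bf 18}, 633 (2012); M. Had\v{z}i\'c and J. Speck, J. Hyperbolic Differ. Equ. {\bf 12}, 87 (2015).
\end{thebibliography}

\end{document}
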